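\documentclass{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\AP}{\mathrm{AP}_*}
\newcommand{\Brun}{\mathrm{Brun}}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\UU}{\mathcal U}

\begin{document}

\title[Braid groups and free simplicial groups]{Braid groups, free simplicial groups, and the loop spaces of simply-connected complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines which free simplicial groups, and which homotopy types, occur inside the simplicial group $\AP$ of pure braid groups. Cohen and Wu embedded Milnor's model $F[S^1]$ for $\Omega S^2$ in $\AP$. It is shown here that a free simplicial group embeds exactly when it is countable, trivial in degree $0$, and cyclic in degree $1$. A test for the injectivity of a given morphism is also proved. These results imply the following:
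\begin{enumerate}
\item up to homotopy, the coset spaces $\AP/G$ are precisely the countable simply-connected $CW$-complexes with cyclic second homotopy group, and
\item every non-trivial Brunnian braid on $k+1$ strands generates a copy of $F[S^k]$.
\end{enumerate}
\end{abstract}

\maketitle

\section{One simplicial group, and the spaces inside it}

Artin's pure braid groups assemble into a contractible simplicial group $\AP$. Its group in degree $n$ is $P_{n+1}$, its faces delete strands, and its degeneracies double strands \cite{BCWW,CW}. F.~R.~Cohen and J.~Wu \cite[Theorem 1.2]{CW} proved that the morphism
$$\Theta:F[S^1]\to\AP$$
determined by a generator of $P_2$ is an embedding, where $F[K]$ is Milnor's free group construction. As a result, the coset space $\AP/F[S^1]$ has the homotopy type of $S^2$. Their proof uses Lie algebras. V.~Ionin \cite{Io} has given a second proof using HNN extensions.

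The closest earlier extension is due to R.~Mikhailov and J.~Wu \cite[Lemma 3.2]{MW}. They showed that a non-trivial Moore cycle of degree $k$ in $F[S^1]$ generates a copy of $F[S^k]$. They then modelled the loop spaces of spheres and Moore spaces by amalgamated free products built from $\AP$.

This leaves the question of what else lies in a single copy of $\AP$. The first two theorems give the answer for free simplicial groups, and for homotopy types. A simplicial group is \emph{free}, in the sense of Kan, if its groups are free on bases which are preserved by the degeneracies. The trivial group is counted as cyclic.

\begin{thm}\label{thm:universal}
A free simplicial group $G$ embeds in $\AP$ if and only if $G$ is countable, $G_0$ is trivial, and $G_1$ is cyclic. In particular, $F[K]$ embeds in $\AP$ if and only if $K$ is countable, has one vertex, and has at most one non-degenerate $1$-simplex.
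\end{thm}

The subgroups in the next statement are arbitrary.

\begin{thm}\label{thm:spaces}
\begin{enumerate}
\item A $CW$-complex $X$ is homotopy equivalent to $|\AP/G|$ for some simplicial subgroup $G$ of $\AP$ if and only if $X$ is simply-connected, $X$ has the homotopy type of a countable complex, and $\pi_2X$ is cyclic. In this case $|G|\simeq\Omega X$.
\item A map $f:X\to Y$ between two such complexes is equivalent, up to homotopy, to the projection $|\AP/G|\to|\AP/H|$ for some simplicial subgroups $G\subseteq H$ if and only if $\pi_2Y$ is finite or $\pi_2(f)$ is injective.
\end{enumerate}
\end{thm}

Thus complex projective spaces, the Moore spaces $S^2\cup_qe^3$, and all countable $2$-connected complexes are coset spaces of $\AP$. One more copy of $\AP$ removes the condition on $\pi_2$. Write $\vee$ for the degree-wise free product.

\begin{cor}\label{cor:two}
Every countable free simplicial group $G$ with $G_0=1$ embeds in $\AP\vee\AP$. Every countable simply-connected $CW$-complex is homotopy equivalent to a coset space of $\AP\vee\AP$.
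\end{cor}

By comparison, the models in \cite[Theorem 1.4]{CW} are reached by repeatedly forming free products, subgroups, and quotients.

A different question is whether a \emph{given} morphism is an embedding. The test below uses the notion of a \emph{loose strand} from Definition \ref{defn:loose}. A loose strand closes up to an unknot which is split from the other components. So a pure braid on two or more strands has no loose strand if its closure is a non-split link.

\begin{thm}\label{thm:test}
Let $G$ be a simplicial group, not necessarily free, which is generated as a simplicial group by $G_k$. Let $\phi:G\to\AP$ be a morphism such that $\phi(g)$ has no loose strand for every $g\neq1$ in $G_k$. Then $\phi$ is an embedding.
\end{thm}

Let $\Brun_{k+1}\subseteq P_{k+1}$ be the group of Brunnian braids, those for which all faces are trivial.

\begin{cor}\label{cor:brunnian}
Let $k\geq1$, and let $B$ be any subgroup of $\Brun_{k+1}$. The simplicial subgroup of $\AP$ generated by $B$ is isomorphic to $F[\bigvee_TS^k]$, where $T$ is a free basis of $B$. In particular, every non-trivial morphism $F[S^k]\to\AP$ is an embedding, and its coset space has the homotopy type of $S^{k+1}$.
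\end{cor}

The case $k=1$ is the theorem of Cohen and Wu. The lemma of Mikhailov and Wu covers single braids in the image of $\Theta$, and for $k\geq3$ this image does not contain $\Brun_{k+1}$ (Remark \ref{rem:outside}). The appendix shows that the hypothesis of Theorem \ref{thm:test} cannot be weakened to injectivity in degree $k$, even for free $G$.

The proofs follow the initial segments of words under Artin's action on a free group, and apply Klein's ping-pong argument. These initial segments are an algebraic counterpart of subsurface projections, and Lemma \ref{lem:disjoint} plays the part of Behrstock's inequality \cite{Be}. Ping-pong for high powers of mapping classes appears in work of Koberda \cite{Ko}, and of Clay, Leininger, and Mangahas \cite{CLM}. The new points here are that Theorem \ref{thm:test} needs no passage to powers, and that all choices are uniform in the number of strands. The device of choosing ping-pong elements in prescribed cosets of a normal subgroup goes back to Margulis and Soifer \cite{MS}. A non-splitting hypothesis also occurs in the study of link groups of cables by Lei, Li, and Wu \cite{LLW}.

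\medskip
\noindent{\bf TABLE OF CONTENTS}
\begin{enumerate}
\item One simplicial group, and the spaces inside it
\item On longitudes, and the simplicial operations
\item On cables, and initial segments of words
\item On loose strands
\item Proof of Theorem \ref{thm:test}
\item On correcting a braid by Brunnian braids
\item Proof of Theorem \ref{thm:universal}
\item On coset spaces, and simply-connected $CW$-complexes
\item Appendix: a relation which appears late
\end{enumerate}

\section{On longitudes, and the simplicial operations}

This section fixes notation, and records how Artin's action behaves when strands are deleted or doubled.

Let $[n]=\{0,\dots,n\}$. For a simplicial group $G$, an order-preserving map $f:[N]\to[n]$ induces $f^*:G_n\to G_N$. The order-preserving surjections correspond to the subsets $I=\{a_1<\dots<a_n\}$ of $\{1,\dots,N\}$ by the rule
$$f_I(j)=\#\{i : a_i\leq j\}.$$
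Write $g_I=f_I^*(g)$ for $g$ in $G_n$. The degree $N$ will be clear from the context. The \emph{degenerate} elements of $G_N$ are the $g_I$ with $|I|<N$. If $I\subseteq J$, then each $g_I$ has the form $h_J$. If $g$ is degenerate, then $g_I=h_J$ for some proper subset $J$ of $I$.

In this notation, $G$ is free if there are sets $S_n\subseteq G_n$ of \emph{free generators} such that, for each $N$, the elements $\sigma_I$ with $I\subseteq\{1,\dots,N\}$ and $\sigma\in S_{|I|}$ are distinct and form a basis of $G_N$. A morphism out of $G$ may then be defined by induction on degree. The image of $\sigma\in S_n$ can be any element whose faces are the images of the faces of $\sigma$ \cite{K1}, \cite[Chapter V]{GJ}.

Number the strands of a braid in $P_{n+1}$ by $[n]$. The braid $f^*\beta$ is obtained by replacing strand $p$ of $\beta$ by $|f^{-1}(p)|$ parallel strands. The braids $\beta_I$ are the \emph{cables} of $\beta$. Adding a trivial strand on the left gives homomorphisms $\iota$ with $d_0\iota=\mathrm{id}$ and $d_{j+1}\iota=\iota d_j$. Hence each Moore cycle $z$ is the boundary of the Moore chain $\iota z$, and $\AP$ is contractible. The same argument applies to $\AP\vee\AP$.

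Let $F_{n+1}$ be the fundamental group of a disc with $n+1$ punctures, with its standard basis $x_0,\dots,x_n$. Put
$$u_i=x_0x_1\cdots x_{i-1}\quad(0\leq i\leq n+1),\qquad t=u_{n+1}.$$
Thus $u_0=1$. \emph{Words in $F_{n+1}$ are always reduced words in the basis $u_1,\dots,u_n,t$.} Artin's left action of $P_{n+1}$ on $F_{n+1}$ fixes $t$, and
$$\beta(x_p)=\ell_p(\beta)\,x_p\,\ell_p(\beta)^{-1}.$$
The \emph{longitude} $\ell_p(\beta)$ is made unique by requiring that its exponent sum in $x_p$ be zero. See \cite{Bi} for this action. Define
$$\ell_p^-(\beta)=\ell_p(\beta),\qquad \ell_p^+(\beta)=\beta(u_p)\,\ell_p(\beta)\,u_p^{-1}.$$
Then, for either sign $\epsilon$,
\begin{equation}\label{eq:u}
\beta(u_p^{\epsilon})=\ell_p^{\epsilon}(\beta)\,u_p^{\epsilon}\,\ell_p^{-\epsilon}(\beta)^{-1}.
\end{equation}
Uniqueness of longitudes gives $\ell_p^\epsilon(\alpha\beta)=\alpha(\ell_p^\epsilon(\beta))\,\ell_p^\epsilon(\alpha)$. Hence each pair $(p,\epsilon)$ defines an action of $P_{n+1}$ on the set $F_{n+1}$ by
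\begin{equation}\label{eq:star}
\beta*v=\beta(v)\,\ell_p^\epsilon(\beta).
\end{equation}

For $f:[N]\to[n]$, define $f^*:F_{n+1}\to F_{N+1}$ by sending $x_p$ to the product, in increasing order, of the $x_j$ with $f(j)=p$.

\begin{lem}\label{lem:natural}
For $\beta\in P_{n+1}$, $v\in F_{n+1}$, and $j\in[N]$,
$$(f^*\beta)(f^*v)=f^*(\beta(v)),\qquad \ell_j^\epsilon(f^*\beta)=f^*\bigl(\ell_{f(j)}^\epsilon(\beta)\bigr).$$
\end{lem}

\begin{proof}
Represent $\beta$ by the end of an isotopy of the disc, fixed on the boundary, during which small round discs $D_p$ about the punctures move by translations. Let $\gamma_p$ be the standard path from the base-point to $\partial D_p$. The loop $\beta(\gamma_p)\gamma_p^{-1}$ has winding number zero about $D_p$, because $D_p$ does not rotate. This loop is therefore $\ell_p(\beta)$.

The braid $f^*\beta$ is represented by the same homeomorphism, with $|f^{-1}(p)|$ punctures placed in $D_p$. So it conjugates $x_j$ by $f^*\ell_p(\beta)$, where $p=f(j)$, and this element has exponent sum zero in $x_j$. This proves the second formula for $\epsilon=-$. The first formula follows by evaluation on the $x_p$.

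Finally, $u_j=f^*(u_p)\,c$, where $c$ is the product of the $x_i$ with $i<j$ and $f(i)=p$. Hence
$$(f^*\beta)(u_j)=f^*\bigl(\beta(u_p)\ell_p(\beta)\bigr)\,c\,f^*(\ell_p(\beta))^{-1}=f^*(\ell_p^+(\beta))\,u_j\,\ell_j(f^*\beta)^{-1},$$
which is the case $\epsilon=+$.
\end{proof}

Let $A$ be the generator of $P_2$ which acts on $F_2$ by $v\mapsto tvt^{-1}$. Then $\ell_p(A^j)=t^jx_p^{-j}$, and so
\begin{equation}\label{eq:A}
\ell_0^{\pm}(A^j)=t^ju_1^{-j},\qquad \ell_1^-(A^j)=t^j(t^{-1}u_1)^j,\qquad \ell_1^+(A^j)=t^j(u_1t^{-1})^j.
\end{equation}

\section{On cables, and initial segments of words}\label{sec:words}

The aim of this section is to show that the effect of a cable $\beta_I$ on the beginning of a word can be computed from $\beta$ alone.

For $I=\{a_1<\dots<a_n\}$ and $v\in F_{n+1}$, the word $v_I=f_I^*(v)$ is obtained from $v$ by replacing each $u_i$ by $u_{a_i}$. These words form the free factor $F\langle I\rangle$ of $F_{N+1}$ generated by $t$ and the $u_a$ with $a\in I$. The \emph{$I$-prefix} of a word is its longest initial segment which lies in $F\langle I\rangle$.

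\begin{lem}\label{lem:prefix}
Let $\beta\in P_{n+1}$, and let $w=v_I\,u_b^{\epsilon}\cdots$ be a word in $F_{N+1}$, where $1\leq b\leq N$ and $b\notin I$. Then the reduced form of $\beta_I(w)$ is
$$(\beta*v)_I\,u_b^{\epsilon}\cdots,$$
where $*$ is the action \eqref{eq:star} for the pair $(f_I(b),\epsilon)$. Moreover, $w$ and $\beta_I(w)$ contain the same sequence of letters outside $F\langle I\rangle$.
\end{lem}

\begin{proof}
Write $w=w_0u_{b_1}^{\epsilon_1}w_1\cdots u_{b_r}^{\epsilon_r}w_r$ with $w_s\in F\langle I\rangle$ and $b_s\notin I$. By Lemma \ref{lem:natural}, the automorphism $\beta_I$ preserves $F\langle I\rangle$, and all of the elements $\ell_j^{\pm}(\beta_I)$ lie in $F\langle I\rangle$. Thus \eqref{eq:u} gives
$$\beta_I(w)=w_0'u_{b_1}^{\epsilon_1}w_1'\cdots u_{b_r}^{\epsilon_r}w_r'$$
with $w_s'\in F\langle I\rangle$ and $w_0'=(\beta*v)_I$. If $b_s=b_{s+1}$ and $\epsilon_s=-\epsilon_{s+1}$, then $w_s\neq1$, and $w_s'$ is a conjugate of $\beta_I(w_s)$. Hence $w_s'\neq1$, and none of the displayed letters cancel.
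\end{proof}

\begin{defn}
Fix $N\geq1$. Let $\W$ be the set of words in $F_{N+1}$ which involve $u_N$. For a non-empty subset $I$ of $\{1,\dots,N-1\}$, let $\X_I$ be the set of words in $\W$ whose $I$-prefix involves every $u_a$ with $a\in I$.
\end{defn}

Whenever $\W$ is in use, $I$ denotes a subset of $\{1,\dots,N-1\}$. Lemma \ref{lem:prefix} then applies to every word in $\W$, and shows that each $\beta_I$ permutes $\W$. The word $u_N$ lies in no $\X_I$. The set $\X_a=\X_{\{a\}}$ consists of the words in $\W$ whose first letter other than $t^{\pm1}$ is $u_a^{\pm1}$.

\begin{lem}\label{lem:disjoint}
If neither of $I$ and $J$ contains the other, then $\X_I\cap\X_J$ is empty.
\end{lem}

\begin{proof}
Suppose that $w$ lies in both sets, and that its $I$-prefix is no longer than its $J$-prefix. Then the $J$-prefix involves every $u_a$ with $a\in I$, and so $I\subseteq J$.
\end{proof}

The ping-pong argument is used in the following form.

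\begin{lem}\label{lem:pingpong}
Let $z_\lambda$ be permutations of $\W$, and let $\UU_\lambda$ be pairwise disjoint subsets of $\W\setminus\{u_N\}$. If $z_\lambda^j(\W\setminus\UU_\lambda)\subseteq\UU_\lambda$ for all $\lambda$ and all $j\neq0$, then the $z_\lambda$ are a basis of a free group.
\end{lem}

\begin{proof}
A non-empty reduced word in the $z_\lambda$ carries $u_N$ into one of the $\UU_\lambda$.
\end{proof}

Write $y_a=A_{\{a\}}$ for the cables of $A$.

\begin{lem}\label{lem:y}
If $j\neq0$, then $y_a^j(\W\setminus\X_a)\subseteq\X_a$.
\end{lem}

\begin{proof}
A word outside $\X_a$ has $\{a\}$-prefix $t^r$ for some $r$. By \eqref{eq:A}, the exponent sum of $u_1$ in $A^j*t^r$ is $\pm j$ for each of the four actions. Now apply Lemma \ref{lem:prefix}.
\end{proof}

Let $\Phi_n\subseteq P_{n+1}$ be the group generated by $y_1,\dots,y_n$, which is the image of $\Theta$ in degree $n$. Apply the degeneracy $s_n$, and take $N=n+1$ in the last two lemmas. It follows that $y_1,\dots,y_n$ is a free basis of $\Phi_n$. This recovers the embedding theorem of Cohen and Wu.

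\section{On loose strands}

This section contains the main step toward Theorem \ref{thm:test}. It concerns groups for which the actions \eqref{eq:star} are free.

\begin{defn}\label{defn:loose}
Strand $p$ of $\beta\in P_{n+1}$ is \emph{loose} if $\beta(v)\,\ell_p(\beta)=v$ for some $v\in F_{n+1}$.
\end{defn}

Right multiplication by $u_p$ carries the action for $(p,+)$ to the action for $(p,-)$. Thus $\beta$ has no loose strand exactly when it has no fixed point under any of the actions \eqref{eq:star}. Every strand of a trivial braid is loose.

\begin{lem}\label{lem:loose}
Suppose that strand $p$ of $\beta$ is loose.
\begin{enumerate}
\item Component $p$ of the closure of $\beta$ bounds a disc disjoint from the other components.
\item Every cable of $\beta$ has a loose strand.
\item If $d_p\beta=1$, then $\beta=1$.
\end{enumerate}
\end{lem}

\begin{proof}
By hypothesis, $\ell_p(\beta)=\beta(v)^{-1}v$. The group of the closure is the quotient of $F_{n+1}$ by the relations $\beta(x_i)=x_i$. So the longitude of component $p$ is trivial in that group, and (1) follows from Dehn's lemma. Part (2) follows from Lemma \ref{lem:natural}.

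For (3), apply the homomorphism $d_p:F_{n+1}\to F_n$ which kills $x_p$. Lemma \ref{lem:natural} gives $d_p(\beta(v))=d_p(v)$, and so $d_p\ell_p(\beta)=1$. Up to inversion, $d_p\ell_p(\beta)$ is the loop traced by strand $p$ in the complement of the other punctures. This loop identifies the kernel of $d_p:P_{n+1}\to P_n$ with $F_n$ \cite{FN,Bi}. Hence $\beta=1$.
\end{proof}

\begin{prop}\label{prop:key}
Let $\phi:G\to\AP$ be a morphism such that $\phi(g)$ has no loose strand for every $g\neq1$ in $G_n$. Let $G_n$ act on $F_{n+1}$ through $\phi$ by \eqref{eq:star}, for some pair $(p,\epsilon)$. Suppose that $v$ does not involve $u_i$, and that $g*v$ does not involve $u_j$, where $1\leq i,j\leq n$. Then $g$ is a product of two degenerate elements of $G_n$.
\end{prop}

\begin{proof}
For $1\leq m\leq n$, define an order-preserving map $f_m:[n]\to[n]$ which moves a single point. If $m\leq p$, it sends $m-1$ to $m$. If $m>p$, it sends $m$ to $m-1$. Write $\rho_m=f_m^*$, both on $G_n$ and on $F_{n+1}$. These maps have three properties.
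\begin{enumerate}
\item Every element of $\rho_m(G_n)$ is degenerate, since $f_m$ is not injective.
\item $\rho_m(h*w)=\rho_m(h)*\rho_m(w)$, by Lemma \ref{lem:natural} and the equation $f_m(p)=p$.
\item $\rho_m$ fixes every basis letter except $u_m$. It sends $u_m$ to $u_{m-1}$ if $m\leq p$, and to $u_{m+1}$ if $m>p$.
\end{enumerate}

Put $v'=g*v$. By (3), the equations $\rho_i(u_i)=u_j$ and $\rho_j(u_j)=u_i$ cannot both hold. The statement is unchanged on replacing $(g,v,i,j)$ by $(g^{-1},v',j,i)$. So assume that $\rho_i(u_i)\neq u_j$.

The word $v''=\rho_i(v')$ then does not involve $u_j$. Since $\rho_i(v)=v$, property (2) gives $v''=\rho_i(g)*v$. Thus the element $h=g\,\rho_i(g)^{-1}$ satisfies $h*v''=v'$. Both $v'$ and $v''$ are fixed by $\rho_j$, so that $\rho_j(h)*v''=v'$ as well. The action of $G_n$ is free by hypothesis. Hence $h=\rho_j(h)$, and $g=\rho_j(h)\,\rho_i(g)$.
\end{proof}

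\section{Proof of Theorem \ref{thm:test}}

Degeneracies are injective. So by Lemma \ref{lem:loose}(2), the hypothesis on $G_k$ also holds for $G_n$ whenever $n\leq k$. In particular, $G_0=1$.

Let $g\neq1$ be an element of $G_{N-1}$. Every simplicial operator is a composite of faces followed by degeneracies, and $G$ is generated by $G_k$. Hence there is an expression
$$s_{N-1}(g)=(h_r)_{I_r}\cdots(h_2)_{I_2}(h_1)_{I_1}$$
with $r\geq1$, with $I_s\subseteq\{1,\dots,N-1\}$, and with $1\leq|I_s|\leq k$. Let $m_n$ be the number of factors with $|I_s|=n$. Choose the expression so that $(m_k,\dots,m_1)$ is least in the lexicographic order. This choice has two consequences.
\begin{enumerate}
\item No $h_s$ is a product of degenerate elements. Otherwise its factor could be replaced by factors with smaller index sets.
\item Neither of $I_s$ and $I_{s+1}$ contains the other. Otherwise two factors could be merged into one.
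\end{enumerate}

By (1), Proposition \ref{prop:key}, and Lemma \ref{lem:prefix}, the braid $\phi(h_s)_{I_s}$ carries $\W\setminus\X_{I_s}$ into $\X_{I_s}$. By (2) and Lemma \ref{lem:disjoint}, the set $\X_{I_s}$ lies in $\W\setminus\X_{I_{s+1}}$. Since $u_N$ is not in $\X_{I_1}$, induction on $s$ shows that $\phi(s_{N-1}g)$ carries $u_N$ into $\X_{I_r}$. This set does not contain $u_N$. Therefore $\phi(g)\neq1$, which proves the theorem.\qed

\begin{proof}[Proof of Corollary \ref{cor:brunnian}]
The group $B$ lies in the free group $\ker d_k$, and so it has a free basis $T$. All faces of the elements of $T$ are trivial, so they define a morphism $F[\bigvee_TS^k]\to\AP$. The source is generated in degree $k$, and in that degree the morphism is the inclusion of $B$. A non-trivial Brunnian braid has no loose strand, by Lemma \ref{lem:loose}(3). Theorem \ref{thm:test} shows that the morphism is an embedding. Since $\AP$ is contractible, the coset space is a classifying space for $F[\bigvee_TS^k]$, and has the homotopy type of $\bigvee_TS^{k+1}$.
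\end{proof}

\begin{remark}\label{rem:outside}
Identify $\ker d_k\subseteq P_{k+1}$ with the free group on $x_0,\dots,x_{k-1}$. The group $\Phi_k\cap\ker d_k$ is the normal closure of $y_k$ in $\Phi_k$, and $y_k$ corresponds to $(x_0\cdots x_{k-1})^{\pm1}$. Braids preserve the conjugacy class of this product. So $\Phi_k\cap\ker d_k$ dies in the quotient of $\ker d_k$ by the relation $x_0\cdots x_{k-1}=1$. For $k\geq3$, the Brunnian commutator $[\cdots[x_0,x_1],\dots,x_{k-1}]$ survives in that free quotient, where $x_{k-1}$ is primitive. Hence $\Brun_{k+1}\cap\Phi_k$ has infinite index in $\Brun_{k+1}$.
\end{remark}

\section{On correcting a braid by Brunnian braids}

The goal of this section is to alter an arbitrary braid, without changing its faces, so that all of its cables move $\W$ in a prescribed way.

Let $\alpha=y_{b_1}^{j_1}\cdots y_{b_r}^{j_r}$, where $r\geq1$, $1\leq b_s<N$, $b_s\neq b_{s+1}$, and $j_s\neq0$. The factors $y_{b_s}^{j_s}$ are the \emph{syllables} of $\alpha$. Define
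$$\V(\alpha)=\alpha(\W\setminus\X_{b_r}).$$
Say that $\alpha$ \emph{extends} $\alpha'$ if the sequence of syllables of $\alpha'$ is an initial part of that of $\alpha$.

\begin{lem}\label{lem:tree}
If $\alpha$ extends $\alpha'$, then $\V(\alpha)\subseteq\V(\alpha')\subseteq\X_{b_1}$. If neither of $\alpha$ and $\alpha'$ extends the other, then $\V(\alpha)$ and $\V(\alpha')$ are disjoint.
\end{lem}

\begin{proof}
Lemma \ref{lem:y} gives $\V(y_b^j)\subseteq\X_b\subseteq\W\setminus\X_c$ for $c\neq b$. The first assertion follows by induction. For the second, discard the syllables after the first disagreement, and translate by the inverse of the common initial part. This leaves two distinct syllables $y_b^j$ and $y_c^i$. If $b\neq c$, the two sets lie in the disjoint sets $\X_b$ and $\X_c$. If $b=c$, they are disjoint by Lemma \ref{lem:y} applied to $y_b^{j-i}$.
\end{proof}

For the rest of this section, fix $n\geq2$. The phrase ``for all $I$'' means for all $N$, and all $I=\{a_1<\dots<a_n\}\subseteq\{1,\dots,N-1\}$. For $\alpha\in\Phi_n$, the cable $\alpha_I$ is obtained by substituting $y_{a_i}$ for $y_i$.

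\begin{lem}\label{lem:move}
Let $\alpha^-$ and $\alpha^+$ be non-trivial elements of $\Phi_n$. There is a braid $\beta\in\Brun_{n+1}$ such that
$$\beta_I\bigl(\W\setminus\V(\alpha^-_I)\bigr)\subseteq\V(\alpha^+_I)\quad\text{for all }I.$$
\end{lem}

\begin{proof}
Let $R=\Phi_n\cap\Brun_{n+1}$. Each face maps $\Phi_n$ onto $\Phi_{n-1}$, which has smaller rank, and so has non-trivial kernel. In a free group, finitely many non-trivial normal subgroups have non-trivial intersection. Thus $R$ is a non-trivial normal subgroup of $\Phi_n$.

For each index $e$, the group $R$ contains non-empty reduced words of both forms $y_ery_e^{-1}$ and $y_e^{-1}ry_e$. Indeed, choose $e'\neq e$, and an element of $R$ which is not a power of $y_{e'}$. Its conjugate $r$ by a high power of $y_{e'}$ begins and ends with $y_{e'}^{\pm1}$.

Suppose that $\alpha^+$ ends with a power of $y_c$, and $\alpha^-$ with a power of $y_d$. Multiply $(\alpha^+)^{-1}\alpha^-$ on the left by one of the above words with $e\neq c$, and then on the right by one with $e\neq d$. Each time, choose the form for which nothing cancels. The result is an element $\mu\neq1$ of the coset $(\alpha^+)^{-1}\alpha^-R$ which does not begin with $y_c^{\pm1}$, and does not end with $y_d^{\pm1}$. By Lemma \ref{lem:tree},
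$$\mu_I(\X_{a_d})\subseteq\V(\mu_I)\subseteq\W\setminus\X_{a_c}.$$
Since $\W\setminus\V(\alpha_I^-)=\alpha_I^-(\X_{a_d})$, the element $\beta=\alpha^+\mu(\alpha^-)^{-1}$ of $R$ has the required property.
\end{proof}

The next step uses the bounded cancellation lemma \cite{Co}: for each automorphism $g$ of a free group with a finite basis, there is a constant $C$ such that, whenever $vv'$ is reduced as written, at most $C$ letters of $g(v)$ cancel in the product $g(v)g(v')$.

\begin{lem}\label{lem:continuity}
For each $g\in P_{n+1}$, there are integers $M\geq1$ and $1\leq c\leq n$ such that
$$g_I\bigl(\V((y_2^My_1)_I)\bigr)\subseteq\X_{a_c}\quad\text{for all }I.$$
\end{lem}

\begin{proof}
Let $C$ be the cancellation constant for the action of $g$ on $F_{n+1}$. Let $L$ bound the lengths of the words $\ell_p^\epsilon(g)$, and put $M=C+L+1$. Write $g(u_2^{-1})$ as a reduced word $\xi\eta\xi^{-1}$ with $\eta$ cyclically reduced. The word $\eta$ involves $u_2$, because $g$ acts trivially on the abelianization of $F_{n+1}$. Let $u_c^{\pm1}$ be the first letter of $\xi\eta$ other than $t^{\pm1}$.

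A word $w$ in $\V((y_2^My_1)_I)$ lies in $y_{a_2}^M(\X_{a_1})$. Since $a_1<a_2$, Lemma \ref{lem:prefix} and the first formula in \eqref{eq:A} show that $w$ begins with $t^su_{a_2}^{-M}$ for some $s$. So its $I$-prefix is $v_I$, for a reduced word $v=t^su_2^{-M}v'$. By Lemma \ref{lem:prefix}, the $I$-prefix of $g_I(w)$ is $(g*v)_I$, where
$$g*v=t^s\cdot g(u_2^{-M})\,g(v')\,\ell_p^\epsilon(g)$$
for some $(p,\epsilon)$. The last two factors cancel at most $C+L$ letters from the end of $g(u_2^{-M})=\xi\eta^M\xi^{-1}$. Hence the product of the last three factors begins with $\xi\eta$. It follows that the first letter of $g*v$ other than $t^{\pm1}$ is $u_c^{\pm1}$.
\end{proof}

\begin{prop}\label{prop:correct}
Let $n\geq2$, let $g\in P_{n+1}$, and let $\alpha^-$ and $\alpha^+$ be non-trivial elements of $\Phi_n$. There is a braid $g'\in P_{n+1}$, with the same faces as $g$, such that
$$g'_I\bigl(\W\setminus\V(\alpha^-_I)\bigr)\subseteq\V(\alpha^+_I)\quad\text{for all }I.$$
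\end{prop}

\begin{proof}
Take $M$ and $c$ from Lemma \ref{lem:continuity}, and choose $e\neq c$. Then $\X_{a_c}$ lies in $\W\setminus\V((y_e)_I)$. Apply Lemma \ref{lem:move} to the pair $(\alpha^-,y_2^My_1)$ to obtain $\beta'$, and to the pair $(y_e,\alpha^+)$ to obtain $\beta$. The braid $g'=\beta g\beta'$ satisfies the stated inclusion. It has the same faces as $g$, since $\beta$ and $\beta'$ are Brunnian.
\end{proof}

\section{Proof of Theorem \ref{thm:universal}}

The conditions are necessary because $\AP$ is countable, $P_1$ is trivial, and $P_2$ is cyclic.

Conversely, let $G$ satisfy them, and let $S_n$ be its sets of free generators. Then $S_0$ is empty, and $S_1$ has at most one element. Assign distinct positive integers $\nu(\sigma)$ to the free generators of degree at least $2$. For $\sigma\in S_n$ with $n\geq2$, put
$$\alpha_\sigma^{\pm}=y_1y_2\cdots y_n\,y_1^{\pm\nu(\sigma)}\in\Phi_n.$$

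Define $\phi:G\to\AP$ by induction on degree. Send the element $\tau$ of $S_1$, if there is one, to $A^2$. Now let $\sigma\in S_n$ with $n\geq2$. The braids $\phi(d_j\sigma)$ define a map from the boundary of the $n$-simplex to $\AP$. Since $\AP$ is a contractible Kan complex, they are the faces of some braid $g$. Let $\phi(\sigma)$ be the braid $g'$ which Proposition \ref{prop:correct} provides for $g$, $\alpha_\sigma^-$, and $\alpha_\sigma^+$.

Fix $N$. The degeneracy $s_{N-1}$ carries the basis of $G_{N-1}$ to the elements $\sigma_I$ of $G_N$ with $I\subseteq\{1,\dots,N-1\}$. To prove that $\phi$ is injective on $G_{N-1}$, it suffices to apply Lemma \ref{lem:pingpong} to the images of these elements. Attach to $\phi(\tau_{\{a\}})=y_a^2$ the set
$$\UU_a=\X_a\setminus\V(y_a).$$
For $\sigma$ of degree at least $2$, attach to $\phi(\sigma_I)$ the set
$$\UU_{\sigma,I}=\UU_{\sigma,I}^+\cup\UU_{\sigma,I}^-,\qquad\text{where }\UU_{\sigma,I}^{\pm}=\V\bigl((\alpha_\sigma^{\pm})_I\bigr).$$
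Each of these sets lies in some $\X_a$, and so does not contain $u_N$.

\emph{The sets are disjoint.} The word
$$(\alpha_\sigma^{\pm})_I=y_{a_1}y_{a_2}\cdots y_{a_n}\,y_{a_1}^{\pm\nu(\sigma)}$$
determines $I$, $\sigma$, and the sign. Its last syllable is the only one at which the index decreases. Hence none of these words extends another, and the sets $\UU_{\sigma,I}^{\pm}$ are pairwise disjoint by Lemma \ref{lem:tree}. The same lemma places $\UU_{\sigma,I}^{\pm}$ inside $\V(y_{a_1})$, which meets no $\UU_a$. Finally, the $\UU_a$ lie in the disjoint sets $\X_a$.

\emph{The inclusions hold.} The complement of $\UU_a$ is $(\W\setminus\X_a)\cup y_a(\W\setminus\X_a)$. For $j\neq0$, its image under $y_a^{2j}$ is $\V(y_a^{2j})\cup\V(y_a^{2j+1})$. Neither exponent is $0$ or $1$, so this image lies in $\UU_a$ by Lemma \ref{lem:tree}.

The braid $z=\phi(\sigma_I)$ carries $\W\setminus\UU_{\sigma,I}^-$ into $\UU_{\sigma,I}^+$ by construction. Taking complements shows that $z^{-1}$ carries $\W\setminus\UU_{\sigma,I}^+$ into $\UU_{\sigma,I}^-$. Since $\UU_{\sigma,I}^+$ and $\UU_{\sigma,I}^-$ are disjoint, these inclusions can be iterated. Thus $z^j$ carries $\W\setminus\UU_{\sigma,I}$ into $\UU_{\sigma,I}$ for every $j\neq0$.

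Lemma \ref{lem:pingpong} now shows that $\phi$ is an embedding. The statement about $F[K]$ follows because its free generators are the non-degenerate simplices of $K$ other than the base-point.\qed

\section{On coset spaces, and simply-connected $CW$-complexes}

This section deduces Theorem \ref{thm:spaces} and Corollary \ref{cor:two}. It uses the following standard facts \cite{K1}, \cite[Chapter V]{GJ}.
\begin{enumerate}
\item The classifying space functor $G\mapsto BG$ is an equivalence between the homotopy categories of simplicial groups and of pointed connected $CW$-complexes, and $|G|\simeq\Omega BG$.
\item Simplicial groups form a model category in which every object is fibrant, and adjoining free generators gives a cofibration.
\item If $G$ is a subgroup of a contractible simplicial group $E$, then $|E/G|\simeq BG$, compatibly with inclusions of subgroups.
\end{enumerate}
Recall also that a countable $CW$-complex has countable homotopy groups. The next lemma is the usual process of attaching cells.

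\begin{lem}\label{lem:cells}
Let $L$ be a countable free simplicial group with $L_0=1$, and let $\Gamma$ be a connected simplicial group with countable homotopy groups. Any morphism $L\to\Gamma$ which is onto on $\pi_1$ extends to a weak equivalence $G\to\Gamma$, where $G$ is obtained from $L$ by adjoining countably many free generators of degree at least $2$.
\end{lem}

\begin{proof}
Let $n\geq2$, and suppose that the morphism is bijective on $\pi_i$ for $i<n-1$, and onto on $\pi_{n-1}$. For each Moore cycle $z$ of degree $n-1$ whose image is a boundary, adjoin a generator $\sigma$ of degree $n$ with $d_0\sigma=z$ and all other faces trivial. Send $\sigma$ to a Moore chain which bounds the image of $z$. For each class in $\pi_n\Gamma$, adjoin a generator of degree $n$ with trivial faces, and send it to a cycle in that class. Nothing changes in degrees below $n$. The new morphism is bijective on $\pi_i$ for $i<n$, and onto on $\pi_n$. Take the union over $n$.
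\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
(1) For any simplicial subgroup $G$, the simplicial set $\AP/G$ is countable and connected. Its fundamental group is $\pi_0G=1$. Its second homotopy group is $\pi_1G$, a quotient of the cyclic group $G_1$.

Conversely, choose $\Gamma$ with $B\Gamma\simeq X$. Let $L$ be trivial if $\pi_2X=0$. Otherwise let $L=F[S^1]$, mapped to $\Gamma$ by a cycle which generates $\pi_1\Gamma$. Lemma \ref{lem:cells} gives a free simplicial group $G$ with $BG\simeq X$, and $G$ embeds in $\AP$ by Theorem \ref{thm:universal}.

(2) Suppose that $G\subseteq H\subseteq\AP$, and that $\pi_1H$ is infinite. Then $H_1\to\pi_1H$ is an isomorphism, so the composite $G_1\to\pi_1G\to\pi_1H$ is injective. The first map is onto, and hence the second is injective. This proves necessity.

For sufficiency, let $G$ be the free model for $X$ built in (1). Represent $f$ by a morphism $\psi:G\to\Gamma$ with $B\Gamma\simeq Y$, and let $c$ be a cycle which generates $\pi_1\Gamma$. If $G_1=1$, put $L=G\vee F[S^1]$, and extend $\psi$ by sending the new generator to $c$.

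Otherwise $\pi_2X\neq0$, and the generator $\tau$ of $G_1$ generates a copy of $F[S^1]$. By the hypothesis on $f$, the cycle $\psi(\tau)$ is homotopic to $c^q$ for some integer $q\neq0$. The inclusion $F[S^1]\subseteq G$ is a cofibration, so $\psi$ can be changed by a homotopy to make $\psi(\tau)=c^q$. Let $L$ be the push-out of this inclusion along the self-map of $F[S^1]$ given by $\tau\mapsto\tau^q$. In each degree, $G\to L$ is the free product of an identity map with the map which raises the basis of $F[S^1]$ to the $q$-th power. It is therefore injective. Extend $\psi$ over $L$ by sending the generator of $L_1$ to $c$.

In both cases $L$ is countable and free, $L$ contains $G$, $L_0=1$, $L_1$ is cyclic, and $L\to\Gamma$ is onto on $\pi_1$. Lemma \ref{lem:cells} extends $\psi$ to a weak equivalence $H\to\Gamma$, and $H$ embeds in $\AP$ by Theorem \ref{thm:universal}. The pair $G\subseteq H$ realizes $f$.
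\end{proof}

\begin{remark}
Kan \cite{K3} showed that a $CW$-complex with one vertex has a free model with one generator of degree $n-1$ for each $n$-cell, $n\geq1$. Suppose that $X$ is countable, with one vertex, no $1$-cells, and at most one $2$-cell. Then Theorem \ref{thm:universal} gives $X\simeq|\AP/G|$, where $G$ is freely generated by one pure braid on $n$ strands for each $n$-cell of $X$ with $n\geq2$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Lemma \ref{lem:cells}, with $\Gamma$ trivial, enlarges $F[S^1]$ to a countable contractible free simplicial group $D$ with $D_1$ cyclic. Put $E=D\vee D$. Embed the countable free group $G_1$ in $E_1$, which is free of rank two. Let $L\subseteq G$ be the simplicial subgroup generated by $G_1$. The induced morphism $L\to F[S^1]\vee F[S^1]\subseteq E$ is injective, since in degree $N$ it is the free product of $N$ copies of the chosen embedding. Let $G'$ be the push-out of $E\leftarrow L\to G$. Then $G'$ contains $G$, and is obtained from $E$ by adjoining countably many free generators of degree at least $2$.

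The next step splits off $E$ by a change of generators, as in \cite{K2}. Assume inductively that $E$ and the adjoined generators of degree less than $n$ generate a free product $E\vee Q'$, with $Q'$ free. The inclusion $Q'\to E\vee Q'$ is a weak equivalence, being a push-out of the trivial cofibration $1\to E$. Let $\sigma$ be an adjoined generator of degree $n$. By the Kan condition, multiplying $\sigma$ by a suitable element of $E\vee Q'$ makes $d_j\sigma$ trivial for $j>0$. Then $d_0\sigma$ is a Moore cycle of $E\vee Q'$, and it differs from a cycle of $Q'$ by a boundary. After a further multiplication by a Moore chain of $E\vee Q'$, all faces of $\sigma$ lie in $Q'$. These changes carry free bases to free bases, so the induction continues.

It follows that $G'=D\vee(D\vee Q)$, where $Q$ is countable and free, and $Q_1=1$. Both $D$ and $D\vee Q$ embed in $\AP$ by Theorem \ref{thm:universal}. Hence $G$ embeds in $\AP\vee\AP$.

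For the second assertion, apply Lemma \ref{lem:cells} to Milnor's construction on a countable wedge of circles, and use the contractibility of $\AP\vee\AP$.
\end{proof}

\section{Appendix: a relation which appears late}

The example in this section shows what can happen when loose strands are present. It is not used above.

\begin{prop}\label{prop:late}
For each $k\geq3$, there are a free simplicial group $G$ generated by $G_k$, and a morphism $\phi:G\to\AP$, such that $\phi$ is injective in degrees at most $2k-3$ but not in degree $2k-2$.
\end{prop}

\begin{proof}
The group $\Brun_k$ has infinite normal image in the braid group modulo its center. It therefore contains a pseudo-Anosov braid $\beta$ \cite[Chapter 7]{Iv}. For $k=3$, the Borromean braid is one. Let $G$ be free on $\tau$ of degree $k-1$ and $\sigma$ of degree $k$, where $d_k\sigma=\tau$ and all other faces of $\sigma$ and $\tau$ are trivial. Put $\phi(\tau)=\beta$, and let $\phi(\sigma)$ be $\beta$ with a trivial strand added on the right.

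The basis elements of $G_N$ correspond to the choices of $k$ consecutive non-empty blocks of strands, starting at strand $0$ and possibly leaving some strands on the right. The image of such an element is the cable of $\beta$ on these blocks. Regard it as a mapping class of the sphere with $N+2$ punctures. It is supported on the round disc about the union of the blocks, with round discs about the individual blocks removed. It is pseudo-Anosov on this subsurface.

These subsurfaces are distinct spheres with $k+1$ holes, so none contains another. Their outer discs all contain puncture $0$. Two of them can thus be disjoint only if the outer disc of one lies in the first block of the other, which requires $N+1\geq2k-1$. So they overlap in pairs when $N=2k-3$. By \cite[Theorem 1.1 and Section 2]{CLM}, sufficiently high powers of finitely many mapping classes which are pseudo-Anosov on pairwise overlapping non-annular subsurfaces, and trivial outside them, are a basis of a free group. After $\beta$ is replaced by a high power, $\phi$ is therefore injective in degree $2k-3$. It is then injective in all lower degrees, since degeneracies are injective.

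In degree $2k-2$, consider $\beta$ placed on strands $0,\dots,k-1$, and the cable of $\beta$ whose first block consists of those $k$ strands. These braids commute, and they are the images of distinct basis elements.
\end{proof}

\noindent{\bf Question:} If $G$ is generated by $G_k$, is a morphism $G\to\AP$ an embedding as soon as it is injective in degree $2k-1$? This is not settled here. Proposition \ref{prop:late} shows that, for $k\geq3$, no degree below $2k-2$ can suffice.

\end{document}
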